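\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[hmargin=1in, vmargin=1.2in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\GG}{\Gamma_{A_p,\rho}^{*,\infty}(\RR^{2d})}
\newcommand{\FS}{FS_{A_p,\rho}^{*,\infty}(\RR^{2d};0)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Complex powers of infinite order operators: a short proof]{A short proof of the theorem on complex powers of infinite order hypoelliptic operators}
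\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilipovi\'c and Prangoski showed that, for a class of non-negative hypoelliptic operators of infinite order, every power with exponent in the right half-plane differs from a hypoelliptic pseudodifferential operator by an ultrasmoothing one. We give a short proof of their theorem, including all of its uniform estimates, in both the Beurling and the Roumieu case. It rests on a closed formula for holomorphic functions of a symbol and on one remainder estimate for the Weyl product.
\end{abstract}
\maketitle

\section{Introduction}

The study of complex powers of pseudodifferential operators goes back to Seeley \cite{Seeley} in the elliptic case and to Kumano-go and Tsutsumi \cite{KT} in the hypoelliptic case. Buzano and Nicola \cite{BN} treated global hypoelliptic operators in the Weyl--H\"ormander calculus by means of Balakrishnan's integral. Pilipovi\'c and Prangoski \cite[Theorem 6.1]{PP} extended this to the Shubin type operators of infinite order of \cite{Pr,CPP}, whose symbols may grow or decay sub-exponentially. They proved that the power $\overline{A}^z$, $\re z>0$, is the sum of a hypoelliptic Weyl operator and an ultrasmoothing operator, with estimates that are uniform on vertical strips, and they identified its domain. The calculus of \cite{PP} has since been used in spectral theory and index theory \cite{PPV,PPV1}.

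The only proof of this theorem known to us is the original one. It needs uniform versions of the theorems of \cite{Pr} on change of quantisation and composition, the inductive parametrix estimates of \cite{CPP} with a parameter, an $L^2$-boundedness theorem, and the equality of the minimal and maximal realisations of hypoelliptic operators. The group law for the symbols is derived from an integral identity proved with the Stone--Weierstrass theorem, and quantisation is interchanged with Balakrishnan's integral through an analysis of Riemann sums.

In this article we prove the full theorem without any of these steps. Instead of constructing the parametrix first and the powers out of it, we attach a formal symbol $f^{\#}$ to every function $f$ holomorphic on a sector, by a closed formula. At a given point, each term of $f^{\#}$ involves only finitely many Taylor coefficients of $f$. So the identity $(fg)^{\#}=f^{\#}\#g^{\#}$, which contains both the group law and the parametrix identities, need only be checked for polynomials, where it is evident. The estimates of $f^{\#}$ follow from the multinomial theorem and Cauchy's inequalities, with no recursion. Since the construction is linear in $f$, uniformity in the spectral parameter and in the exponent reduces to bounds for scalar functions, and so does the convergence of Balakrishnan's integral at the level of symbols. The domain is found by regularising with the resolvent.

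Several ideas are borrowed. The formula for $f^{\#}$ comes from semiclassical analysis, where it is due to Charles \cite{Charles}; Gracia-Saz \cite{GS} combined it with the expression for the iterated Moyal product. We add its ultradifferentiable estimate, using an inequality for logarithmically convex sequences that is familiar from the composition of ultradifferentiable functions (it also appears in \cite[Lemma 7.2]{PP}). Comparing the resolvent with a parametrix inside Balakrishnan's integral is the plan of \cite{BN,PP}. The summation of formal series by cut-offs and their truncation at a point-dependent index are standard, cf.\ \cite{Pr}. We estimate the Weyl product by H\"ormander's splitting into a near and a far part \cite[Section 18.4]{Hor}, and we localise the far part as in \cite{Sj}; see \cite{CT} for exact products of Gelfand--Shilov symbols.

The article is organised as follows. Section \ref{s2} sets up a notation in which the Beurling and the Roumieu case are treated at once. Section \ref{s3} introduces the symbols and states the only two facts that we take from the infinite order theory, namely the kernel theorem and the continuity of the operators on test functions. Section \ref{s4} contains the estimate for the Weyl product. The main result, Theorem \ref{main}, is stated and proved in Section \ref{s5}. No result of \cite{PP} is used.

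\section{Preliminaries}\label{s2}

We write $\NN=\{0,1,\ldots\}$, $\ZZ_+=\NN\setminus\{0\}$, $\CC_+=\{z\in\CC\,|\,\re z>0\}$ and $\jb{w}=(1+|w|^2)^{1/2}$. For a positive sequence $M_p$ with $M_0=M_1=1$, consider the following conditions (cf.\ \cite{Kom}), in which $c_0,H\geq1$ are constants:
\begin{itemize}
\item[] $(M.1)$ $M_p^2\leq M_{p-1}M_{p+1}$, $p\in\ZZ_+$;
\item[] $(M.2)$ $M_{p+l}\leq c_0H^{p+l}M_pM_l$, $p,l\in\NN$;
\item[] $(M.3)$ $\sum_{p>l}M_{p-1}/M_p\leq c_0\,l\,M_l/M_{l+1}$, $l\in\ZZ_+$;
\item[] $(M.3)'$ $\sum_{p\geq1}M_{p-1}/M_p<\infty$;
\item[] $(M.4)$ the sequence $M_p/p!$ satisfies $(M.1)$.
\end{itemize}
As in \cite{PP}, we fix such a sequence $M_p$ with $(M.1)$, $(M.2)$, $(M.3)$, a second one $A_p$ with $(M.1)$, $(M.2)$, $(M.3)'$, $(M.4)$, and $\rho\in(0,1]$ such that $A_p\leq C^{p+1}M_p^{\rho}$ for some $C$. We put $m_0=0$ and $m_p=M_p/M_{p-1}$, so that $1=m_1\leq m_2\leq\ldots\to\infty$, and we let $M(r)=\sup_{p\in\NN}\ln(r^p/M_p)$, $r>0$. Since $M_{2p}\leq c_0H^{2p}M_p^2$,
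\begin{equation}\label{2M}
2M(r)\leq M(Hr)+\ln c_0.
\end{equation}
The sign $*$ stands for $(M_p)$ in the Beurling case and for $\{M_p\}$ in the Roumieu case. Statements in parentheses beginning with ``resp.'' concern the latter.

Our estimates involve four weights, all non-decreasing in the parameters $h,m>0$:
\[
e_p(w)=\frac{h^pA_p}{\jb{w}^{\rho p}},\qquad \mu_p=h^pM_p,\qquad \omega(w)=e^{M(m\jb{w})},\qquad \varepsilon(w)=e^{-M(\jb{w}/h)}=\inf_{p\in\NN}\frac{\mu_p}{\jb{w}^p}.
\]
For a multi-index $\alpha$ we write $e_\alpha=e_{|\alpha|}$ and $\mu_\alpha=\mu_{|\alpha|}$. Let $X$ be a quantity independent of $h,m$, and let $U(h,m)$ be non-decreasing in both. Then $X\lesssim U$ means:
\begin{quote}
there is $m>0$ such that for every $h>0$ (resp.\ there is $h>0$ such that for every $m>0$) one has $X\leq CU(h,m)$ with some $C>0$.
\end{quote}
Here $h$, $m$ and $C$ must not depend on the variables, on the indices, or on the member of the family under consideration. If $U$ does not contain $m$, the condition reads ``for every $h$ (resp.\ for some $h$)''. By monotonicity, two such estimates can be added or multiplied.

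We write $U\leadsto U'$ if $U$ may be replaced by $U'$ wherever it occurs as a factor or a summand on the right of $\lesssim$. This is so if there is $\tau\geq1$ with $U(h,m)\leq C_{h,m}U'(\tau h,\tau m)$ for $hm\leq1$, because in either case one of the two parameters may be taken as small as we please. From $(M.1)$, $(M.2)$ and $A_p\leq C^{p+1}M_p$ we get, for each fixed $\tau>0$,
\begin{equation}\label{rule1}
\tau^pe_p\leadsto e_p\leadsto\mu_p,\qquad \tau^p\mu_p\leadsto\mu_p,\qquad e_pe_l\leq e_{p+l}\leadsto e_pe_l,\qquad \mu_p\mu_l\leq\mu_{p+l}\leadsto\mu_p\mu_l.
\end{equation}
From \eqref{2M}, from $\jb{w+y}\leq2\max\{\jb{w},\jb{y}\}$, and from $\omega\varepsilon\leq1$ for $hm\leq1$, we get
\begin{equation}\label{rule2}
\jb{w}\leadsto\omega,\qquad \omega^2\leadsto\omega,\qquad \omega(w+y)\leadsto\omega(w)\omega(y),\qquad \varepsilon\leadsto\varepsilon^2,\qquad \omega\varepsilon\leadsto\varepsilon.
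\end{equation}
These rules will be used without further comment. To obtain one more, note that $A_{2N}\leq c_0H^{2N}A_N^2$ and $M_N\leq m_N^N$. Hence there are $C,L>0$, depending only on the two sequences and $\rho$, such that for all $B\geq1$ and $N\in\NN$
\begin{equation}\label{geom}
e_{2N}(w)\leq C(Lh/B^{\rho})^{2N}\quad\mbox{if}\quad \jb{w}\geq Bm_N.
\end{equation}

\begin{lemma}\label{trunc}
Let $B\geq1$ and $\eta_B(w)=\min\{e_{2N}(w)\,|\,N\in\NN,\ Bm_N\leq\jb{w}\}$. Then $\eta_B\leadsto\varepsilon$.
\end{lemma}

\begin{proof}
Given $\tau>0$, pick an integer $n\geq c_0\tau+1$. For $N\geq1$, condition $(M.3)$ gives $(n-1)N/m_{nN}\leq c_0N/m_{N+1}$, so $\tau m_{N+1}\leq m_{nN}$. Also, $e^{M(m_p)}=m_p^p/M_p\leq M_{2p}/M_p^2\leq c_0H^{2p}$ for $p\geq1$. Thus, if $Bm_N\leq\jb{w}<Bm_{N+1}$ with $N\geq1$, then \eqref{geom} yields
\[
\eta_B(w)\,e^{M(\tau\jb{w}/B)}\leq Cc_0(LH^nh/B^{\rho})^{2N}.
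\]
For $\jb{w}<B$ the left side is at most $e^{M(\tau)}$. Therefore $\eta_B(w)\leq C'e^{-M(\tau\jb{w}/B)}$ for all $w$, provided $LH^nh\leq B^{\rho}$. In the Beurling case this can be achieved for every $\tau$ by taking $h$ small. In the Roumieu case $h$ is given; we take $\tau=1$ and enlarge $B$, which can only increase $\eta_B$.
\end{proof}

The space $\SSS^*(\RR^n)$ consists of the smooth functions with $|\partial^\alpha\varphi|\lesssim\mu_\alpha\varepsilon$. This space, and the two defined in the next section, carry the usual topology: the best constant $C$ is a norm for each $(h,m)$, and one takes the projective limit over the parameter quantified by ``every'', followed by the inductive limit over the other one. A family satisfying the defining estimate uniformly is thus bounded. The space $\SSS^*=\SSS^*(\RR^d)$ is a complete Montel space, its strong dual $\SSS'^*$ is barrelled, and the inclusions $\SSS^*\subseteq L^2\subseteq\SSS'^*$, where $L^2=L^2(\RR^d)$, are continuous with dense range; see \cite{CKP,Pr}. By a \emph{cut-off} we mean an element of $\DD^{(A_p)}$ (resp.\ $\DD^{\{A_p\}}$), that is, a compactly supported smooth function with $|\partial^\alpha\varphi|\lesssim h^{|\alpha|}A_{|\alpha|}$. By $(M.3)'$ there are bump functions of this kind \cite{Kom}.

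\section{Symbols of infinite order and their asymptotic expansions}\label{s3}

From now on $w=(x,\xi)\in\RR^{2d}$. The symbol class $\GG$ and the space $\FS$ consist, respectively, of the smooth functions $b$ and of the formal series $\sum_{j\in\NN}b_j$ of smooth functions on $\RR^{2d}$ such that
\begin{equation}\label{symb}
|\partial^\alpha b|\lesssim e_\alpha\,\omega,\qquad\qquad |\partial^\alpha b_j|\lesssim e_{|\alpha|+2j}\,\omega.
\end{equation}
In \cite{Pr,PP} the weights are written as products over $x$, $\xi$ and $j$; by \eqref{2M} and \eqref{rule1} this gives the same spaces and topologies. A function $b$ is identified with the series $b+0+\ldots$. Let $Q_B=\{w\,|\,\jb{x}<B,\ \jb{\xi}<B\}$ and let $Q_B^c$ be its complement. A symbol $b\in\GG$ is \emph{hypoelliptic} \cite{CPP} if, for some $B>0$,
\begin{equation}\label{hypo}
1/|b|\lesssim\omega\quad\mbox{and}\quad|\partial^\alpha b|\lesssim e_\alpha|b|\qquad\mbox{on }Q_B^c.
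\end{equation}

For $b\in\SSS'^*(\RR^{2d})$, the Weyl operator $b^w:\SSS^*\to\SSS'^*$ is the operator with kernel $(2\pi)^{-d}\int e^{i(x-y)\xi}b((x+y)/2,\xi)\,d\xi$. Equivalently, $(b^w\varphi_1,\varphi_2)=\langle b,W\rangle$, where $W\in\SSS^*(\RR^{2d})$ is the suitably normalised Wigner function of $\varphi_1,\varphi_2\in\SSS^*$. We use two results of Prangoski.
\begin{itemize}
\item[$(P1)$] (Kernel theorem, \cite[Sections 1 and 2]{Pr}.) The mapping $b\mapsto b^w$ is a topological isomorphism of $\SSS^*(\RR^{2d})$ onto $\mathcal L(\SSS'^*,\SSS^*)$ with the topology of bounded convergence. As $\SSS'^*$ is barrelled, it takes bounded sets to equicontinuous sets.
\item[$(P2)$] (Continuity, \cite[Theorem 2 and the discussion after it]{Pr}.) The mapping $(b,\varphi)\mapsto b^w\varphi$ is hypocontinuous from $\GG\times\SSS^*$ to $\SSS^*$. In particular, a bounded set of symbols gives an equicontinuous set of operators on $\SSS^*$.
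\end{itemize}
The elements of $\mathcal L(\SSS'^*,\SSS^*)$ are called \emph{$*$-regularising}. The formal adjoint of $b^w$ is $\bar b^w$, so for $b\in\GG$ the operator $b^w$ extends by duality to a continuous operator on $\SSS'^*$.

Formal series are summed as in \cite{Pr,PP}. Fix a cut-off $\psi$ on $\RR^d$ with $0\leq\psi\leq1$, equal to $1$ for $\jb{\xi}\leq2$ and to $0$ for $\jb{\xi}\geq3$. Then $\chi(w)=\psi(x)\psi(\xi)$ equals $1$ near $\{|w|\leq1\}$ and is supported in $\{|w|\leq4\}$. For $s\geq1$ we have $\jb{w}<5s$ on the support of $\chi(\cdot/s)$, whence
\begin{equation}\label{cut}
|\partial_w^\alpha(\chi(w/s))|\lesssim e_\alpha(w),\qquad s\geq1.
\end{equation}
For $R\geq1$ put $\chi_{0,R}=0$ and $\chi_{j,R}(w)=\chi(w/(Rm_j))$, $j\in\ZZ_+$, and define the locally finite sum
\[
R\big({\textstyle\sum_j}b_j\big)=\sum_{j=0}^\infty(1-\chi_{j,R})b_j.
\]

\begin{lemma}\label{borel}
Consider a family of formal series $\sum_jb_j$, each given together with a function $\Lambda\geq0$ on $\RR^{2d}$, such that $|\partial^\alpha b_j|\lesssim e_{|\alpha|+2j}\Lambda$. If $R$ is large enough, then
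\[
\Big|\partial^\alpha\Big(R\big({\textstyle\sum_j}b_j\big)-\sum_{j<N}b_j\Big)\Big|\lesssim e_{|\alpha|+2N}\,\Lambda\qquad\mbox{for }N\in\NN,\ \jb{w}\geq5Rm_N.
\]
For $N=0$ this is an estimate of $R(\sum_jb_j)$ on the whole of $\RR^{2d}$.
\end{lemma}

\begin{proof}
Near such a point $w$ the function in parentheses equals $\sum_{j\geq N}(1-\chi_{j,R})b_j$. By \eqref{cut} and the Leibniz rule,
\[
|\partial^\alpha((1-\chi_{j,R})b_j)|\lesssim e_{|\alpha|+2N}\,e_{2(j-N)}\,\Lambda,\qquad j\geq N,
\]
uniformly in $R\geq1$. The left side vanishes unless $\jb{w}\geq Rm_j\geq Rm_{j-N}$, and then $e_{2(j-N)}\leq C(Lh/R^\rho)^{2(j-N)}$ by \eqref{geom}. In the Roumieu case $h$ is fixed, and in the Beurling case only $h\leq1$ matters. So we can take $R^\rho\geq2Lh$ and sum the geometric series.
\end{proof}

\section{Weyl quantisation. The sharp product and its remainder}\label{s4}

For variables $w_r=(x_r,\xi_r)\in\RR^{2d}$ put $P_{rs}=\frac1{2i}(\partial_{\xi_r}\cdot\partial_{x_s}-\partial_{x_r}\cdot\partial_{\xi_s})$. The sharp (Moyal) product of smooth functions, and of formal series of smooth functions, is the formal series with terms
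\[
(b\#c)_l(w)=\frac1{l!}P_{12}^l\big(b(w_1)c(w_2)\big)\Big|_{w_1=w_2=w},\qquad
\big({\textstyle\sum_j}b_j\,\#\,{\textstyle\sum_j}c_j\big)_n=\sum_{i+j+l=n}(b_i\#c_j)_l.
\]
Differentiating a restriction to the diagonal amounts to applying $\partial_{w_1}+\ldots+\partial_{w_n}$ before restricting. Hence, for functions $u_1,\ldots,u_n$ and any placement of brackets,
\begin{equation}\label{iter}
\partial^\alpha(u_1\#\ldots\#u_n)_j(w)=\frac1{j!}\Big(\sum_r\partial_{w_r}\Big)^\alpha\Big(\sum_{r<s}P_{rs}\Big)^j\prod_{r=1}^nu_r(w_r)\Big|_{w_1=\ldots=w_n=w}.
\end{equation}
In particular, the formal series form an associative algebra with unit $1$. We now compare $\#$ with the composition of operators.

\begin{proposition}\label{weyl}
Let $b$ and $c$ range over families that satisfy the first estimate in \eqref{symb} uniformly. Then $b^wc^w=(b\star c)^w$ on $\SSS^*$, where $b\star c$ is a smooth function with
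\begin{equation}\label{rem}
\Big|\partial^\alpha\Big(b\star c-\sum_{l<N}(b\#c)_l\Big)\Big|\lesssim\mu_\alpha\,(e_{2N}\,\omega+\varepsilon),\qquad N\in\NN,\ w\in\RR^{2d}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=(w_1,w_2)\in\RR^{4d}$, $P=P_{12}$, $q(Y)=2(x_1\cdot\xi_2-x_2\cdot\xi_1)$ and
\[
F_{w,\alpha}(Y)=\partial_w^\alpha\big(b(w+w_1)c(w+w_2)\big).
\]
The Fourier multiplier $P$ has a purely imaginary symbol. It is classical \cite[Section 18.5]{Hor} that $(e^PF)(0)=\pi^{-2d}\int e^{iq}F$ for $F\in\mathcal C_c^\infty(\RR^{4d})$, and that for $b,c\in\mathcal C_c^\infty(\RR^{2d})$ the Weyl symbol of $b^wc^w$ is $w\mapsto(e^PF_{w,0})(0)$.

\emph{Definition of $b\star c$.} Fix a cut-off $\Phi$ supported in the unit ball of $\RR^{4d}$ with $\int e^{-iq}\Phi=\pi^{-2d}$, and set
\[
\widetilde F(V)=\int e^{i\nabla q(V)\cdot Y}\Phi(Y)F(V+Y)\,dY,\qquad I(F)=\int e^{iq(V)}\widetilde F(V)\,dV.
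\]
Since $q(V)+\nabla q(V)\cdot Y=q(V+Y)-q(Y)$, Fubini's theorem gives $I(F)=(e^PF)(0)$ for $F\in\mathcal C_c^\infty$. By the Leibniz rule, $F=F_{w,\alpha}$ satisfies
\begin{equation}\label{F1}
|\partial_Y^\beta F(Y)|\lesssim\mu_\alpha\,\omega(w)\,\mu_\beta\,\omega(Y).
\end{equation}
We have $|\nabla q(V)|=2|V|$. Integrating by parts $p$ times along the largest coordinate of $\nabla q(V)$, we deduce from \eqref{F1} that $\jb{V}^p|\widetilde F(V)|\lesssim\mu_\alpha\omega(w)\mu_p\omega(V)$ for $|V|\geq1$. For $|V|<1$ the same holds because $2^p\lesssim\mu_p$. Taking the infimum over $p$ and using $\omega\varepsilon\leadsto\varepsilon$, we obtain
\begin{equation}\label{F2}
|\widetilde F(V)|\lesssim\mu_\alpha\,\omega(w)\,\varepsilon(V).
\end{equation}
As $\varepsilon$ is integrable, $(b\star c)(w):=I(F_{w,0})$ is smooth, $\partial^\alpha(b\star c)(w)=I(F_{w,\alpha})$, and $|b\star c|\lesssim\omega$.

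To see that this is the symbol of $b^wc^w$, let $b_s=\chi(\cdot/s)b$ and $c_s=\chi(\cdot/s)c$, $s\geq1$. For $\varphi_1,\varphi_2\in\SSS^*$ with Wigner function $W$, the classical formula gives
\begin{equation}\label{approx}
(c_s^w\varphi_1,\bar b_s^w\varphi_2)=\int(b_s\star c_s)W.
\end{equation}
By \eqref{cut}, and because $s\leq\jb{w}$ on the support of $b-b_s$, both $b_s$ and $s(b-b_s)$ satisfy \eqref{symb} uniformly in $s$; likewise for $c$. By $(P2)$, the left side of \eqref{approx} tends to $(b^wc^w\varphi_1,\varphi_2)$ as $s\to\infty$. By \eqref{F2} and dominated convergence, $b_s\star c_s\to b\star c$ pointwise. Since $|(b_s\star c_s)W|\lesssim\varepsilon$, the right side of \eqref{approx} tends to $\int(b\star c)W$, as required.

\emph{Proof of \eqref{rem}.} Let $F=F_{w,\alpha}$ and $\theta(Y)=\chi(8w_1/\jb{w})\chi(8w_2/\jb{w})$. Then $|\partial^\beta\theta|\lesssim e_\beta(w)$, $\theta=1$ for $|Y|\leq\jb{w}/8$, and $|w_1|,|w_2|\leq\jb{w}/2$ on the support of $\theta$.

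The far part $(1-\theta)F$ satisfies \eqref{F1}, and hence \eqref{F2}. Its transform vanishes at $V$ unless $\jb{w}\leq8(|V|+1)\leq16\jb{V}$, and on this set $\varepsilon(V)\leadsto\varepsilon(V)^2\leadsto\varepsilon(V)\varepsilon(w)$. Integrating in $V$ we get
\[
|I((1-\theta)F)|\lesssim\mu_\alpha\,\omega(w)\varepsilon(w)\leadsto\mu_\alpha\,\varepsilon(w).
\]

The near part $\theta F$ is supported in a set of measure at most $C\jb{w}^{4d}$, on which $\jb{w}/2\leq\jb{w+w_r}\leq2\jb{w}$. Thus $|\partial_Y^\beta(\theta F)|\lesssim e_{|\alpha|+|\beta|}(w)\omega(w)$. We apply the inequality $|e^{i\tau}-\sum_{l<N}(i\tau)^l/l!|\leq|\tau|^N$, $\tau\in\RR$, on the Fourier side. As the absolute values of the coefficients of $P^N$ add up to at most $d^N$,
\begin{align*}
\Big|I(\theta F)-\sum_{l<N}\frac{(P^lF)(0)}{l!}\Big|&\leq\big\|\widehat{P^N(\theta F)}\big\|_{L^1}\leq C\max_{|\beta|\leq4d+1}\|\partial^\beta P^N(\theta F)\|_{L^1}\\
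&\lesssim\jb{w}^{4d}d^Ne_{|\alpha|+2N}(w)\,\omega(w)\leadsto\mu_\alpha\,e_{2N}(w)\,\omega(w).
\end{align*}
Since $(P^lF)(0)/l!=\partial^\alpha(b\#c)_l(w)$, adding the two estimates gives \eqref{rem}.
\end{proof}

\section{Complex powers of hypoelliptic operators}\label{s5}

A closed, densely defined operator $T$ on $L^2$ is \emph{non-negative} if $T+\lambda$ has a bounded inverse for all $\lambda>0$ and $\sup_{\lambda>0}\|\lambda(T+\lambda)^{-1}\|<\infty$. Put $\gamma_k(z)=\Gamma(k)/(\Gamma(z)\Gamma(k-z))$. For $z\in\CC_+$, the Balakrishnan power $T^z$ is the closure of the operator
\begin{equation}\label{bal}
v\mapsto\gamma_k(z)\int_0^\infty\lambda^{z-1}\big(T(T+\lambda)^{-1}\big)^kv\,d\lambda,\qquad v\in D(T^{[\re z]+1}).
\end{equation}
This operator is closable and does not depend on the integer $k>\re z$; see \cite[Proposition 3.1.3 and Theorem 3.1.8]{MS}.

\subsection{Statement of the main result}

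Let $a\in\GG$ satisfy \eqref{hypo} on $Q_{\tilde B}^c$, and let $A=a^w|_{\SSS^*}$, regarded as an unbounded operator on $L^2$. The hypotheses of \cite{PP} are:
\begin{itemize}
\item[$(I)$] $\re a\geq-\tilde B|\im a|$ on $Q_{\tilde B}^c$;
\item[$(II)$] the closure $\overline A$ is non-negative.
\end{itemize}
Put $a_0=a+\tilde\chi$, where $\tilde\chi\geq0$ is any cut-off with $\tilde\chi>\max\{0,-\re a\}$ on $\overline{Q_{\tilde B}}$. The sector $\{\zeta\neq0\,|\,\re\zeta\geq-\tilde B|\im\zeta|\}$ contains $\CC_+$ and is stable under adding non-negative numbers, so it contains all values of $a_0$. Thus $a_0$ has no zeros and $|\arg a_0|\leq\vartheta_0$ for some $\vartheta_0<\pi$. Since $a_0=a$ outside a compact set,
\begin{equation}\label{a0}
|a_0|+1/|a_0|\lesssim\omega\quad\mbox{and}\quad|\partial^\alpha a_0|\lesssim e_\alpha|a_0|\qquad\mbox{on }\RR^{2d}.
\end{equation}
Powers of complex numbers are taken with the principal branch of the logarithm.

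\begin{theorem}[Pilipovi\'c--Prangoski {\cite[Theorem 6.1]{PP}}]\label{main}
Let $a$ be a hypoelliptic symbol satisfying $(I)$ and $(II)$. There are formal series $a_0^{\#z}\in\FS$, $z\in\CC_+$, with the following properties.
\begin{itemize}
\item[$(i)$] $a_0^{\#z}\#a_0^{\#z'}=a_0^{\#(z+z')}=a_0^{\#z'}\#a_0^{\#z}$ for $z,z'\in\CC_+$.
\item[$(ii)$] For $z=n\in\ZZ_+$, $a_0^{\#z}$ is the sharp product of $n$ copies of $a_0$.
\item[$(iii)$] $z\mapsto a_0^{\#z}$ is continuous from $\CC_+$ to $\FS$.
\item[$(iv)$] $(a_0^{\#z})_0(w)=a_0(w)^z$ for all $w\in\RR^{2d}$.
\end{itemize}
Moreover, there are $R,B>0$ such that $a^{[z]}:=R(a_0^{\#z})$ is a hypoelliptic symbol in $\GG$ for each $z\in\CC_+$, and such that $(v)$ and $(vi)$ below hold for each $t>0$, where
\[
\CC_{+,t}=\{z\in\CC_+\,|\,\re z\leq t\},\qquad k=[t]+1,\qquad\kappa(z)=|\gamma_k(z)|/\gamma_k(\re z).
\]
\begin{itemize}
\item[$(v)$] For every $h>0$ (resp.\ for some $h>0$) there is $C>0$ such that, for all $z\in\CC_{+,t}$, $\alpha\in\NN^{2d}$, $j\in\NN$ and $N\in\ZZ_+$,
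\begin{align*}
|\partial^\alpha(a_0^{\#z})_j|&\leq C\kappa(z)\,e_{|\alpha|+2j}\,|a_0|^{\re z}&&\mbox{on }\RR^{2d},\\
|\partial^\alpha a^{[z]}|&\leq C\kappa(z)\,e_{|\alpha|}\,|a_0|^{\re z}&&\mbox{on }\RR^{2d},\\
\Big|\partial^\alpha\Big(a^{[z]}-\sum_{j<N}(a_0^{\#z})_j\Big)\Big|&\leq C\kappa(z)\,e_{|\alpha|+2N}\,|a_0|^{\re z}&&\mbox{on }Q_{Bm_N}^c.
\end{align*}
\item[$(vi)$] For $z\in\CC_{+,t}$ one has $D(\overline A^z)=\{v\in L^2\,|\,(a^{[z]})^wv\in L^2\}$ and
\[
\overline A^z=\overline{(a^{[z]})^w|_{\SSS^*}}+S^{[z]},
\]
where $\{\gamma_k(\re z)\gamma_k(z)^{-1}S^{[z]}\,|\,z\in\CC_{+,t}\}$ is equicontinuous in $\mathcal L(\SSS'^*,\SSS^*)$. The $L^2$-valued functions $z\mapsto S^{[z]}v$, for $v\in L^2$, and $z\mapsto(a^{[z]})^wv$, for $v\in D(\overline A^k)$, are analytic in the interior of $\CC_{+,t}$.
\end{itemize}
\end{theorem}

In \cite{PP} the numbers $R$ and $B$ are allowed to depend on $t$; here one choice serves for all strips.

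\subsection{Proof of Theorem \ref{main}}

Fix $\vartheta_1\in(\vartheta_0,\pi)$ and let $\Omega=\{\zeta\neq0\,|\,|\arg\zeta|<\vartheta_1\}$. The identity function on $\Omega$ is also denoted by $\zeta$. Choose $\delta\in(0,1/2)$ so small that
\begin{equation}\label{sector}
|\zeta+\lambda|\geq\delta(|\zeta|+\lambda),\qquad\zeta\in\Omega,\ \lambda\geq0,
\end{equation}
and that, for all $w$, the closed disc with centre $a_0(w)$ and radius $\delta|a_0(w)|$ lies in $\Omega$. For $f$ holomorphic on $\Omega$, let $\Lambda_f(w)$ be the maximum of $|f|$ on this disc. The proof has four parts.

\subsubsection{Holomorphic functions of $a_0$}

For $n,j\in\NN$ and $\alpha\in\NN^{2d}$ define the smooth function
\[
\Theta_{n,j,\alpha}(w)=\partial^\alpha\big((a_0-\zeta_0)^{\#n}\big)_j(w)\Big|_{\zeta_0=a_0(w)},
\]
where the power and the derivative are computed for constant $\zeta_0\in\CC$, and the zeroth power is $1$. By \eqref{iter}, it arises by applying $|\alpha|+2j$ derivatives to $\prod_{r=1}^n(a_0(w_r)-\zeta_0)$. Only the terms in which every factor is differentiated survive the substitution $\zeta_0=a_0(w)$. In particular, $\Theta_{n,j,\alpha}=0$ for $n>|\alpha|+2j$. For $f$ holomorphic on $\Omega$ we define $f^\#=\sum_jf_j^\#$ by the formula of Charles \cite{Charles} (see also \cite[Section 4]{GS}):
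\begin{equation}\label{def}
f_j^\#(w)=\sum_{n=0}^{2j}\frac{f^{(n)}(a_0(w))}{n!}\,\Theta_{n,j,0}(w).
\end{equation}

\begin{proposition}\label{calc}
The mapping $f\mapsto f^\#$ is linear, $1^\#=1$, $\zeta^\#=a_0$, $f_0^\#=f\circ a_0$ and $(fg)^\#=f^\#\#g^\#$. Uniformly in $f$,
\begin{equation}\label{fest}
|\partial^\alpha f_j^\#|\lesssim e_{|\alpha|+2j}\,\Lambda_f.
\end{equation}
\end{proposition}

\begin{proof}
Linearity and the formula for $f_0^\#$ are clear. Let $f$ be a polynomial. Substituting $a_0$ into $f$ in the algebra of formal series gives an element which equals $\sum_nf^{(n)}(\zeta_0)(a_0-\zeta_0)^{\#n}/n!$ for every $\zeta_0\in\CC$. Take its $j$-th term, apply $\partial^\alpha$, evaluate at $w$, and then choose $\zeta_0=a_0(w)$. For $\alpha=0$ this shows that the element is $f^\#$. Hence $1^\#=1$, $\zeta^\#=a_0$, and for polynomials $f,g$ we have
\begin{equation}\label{jets}
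(fg)_j^\#(w)=(f^\#\#g^\#)_j(w),\qquad
\partial^\alpha f_j^\#(w)=\sum_{n=0}^{|\alpha|+2j}\frac{f^{(n)}(a_0(w))}{n!}\,\Theta_{n,j,\alpha}(w).
\end{equation}
Now let $f,g$ be holomorphic and fix $j$, $\alpha$ and $w$. By \eqref{def} and the chain rule, no side of these two identities changes if $f$ and $g$ are replaced by their Taylor polynomials at $a_0(w)$ of sufficiently high degree. So \eqref{jets} holds in general.

Estimate \eqref{fest} is trivial when $p:=|\alpha|+2j$ is zero. Let $p\geq1$, so that $\Theta_{0,j,\alpha}=0$, and let $1\leq n\leq p$. Let $h,C$ be any constants with $|\partial^\beta a_0|\leq Ce_\beta|a_0|$ for all $\beta$, as in \eqref{a0}. If $\sigma_r$ denotes the sum of the $2d$ first order partial derivatives in $w_r$, the coefficients of the differential operator in \eqref{iter} are bounded in modulus by those of $(\sigma_1+\ldots+\sigma_n)^p$. With $\tilde A_l=A_l/l!$, the multinomial theorem gives
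\[
|\Theta_{n,j,\alpha}|\leq(2d)^p(C|a_0|)^n\sum_{\substack{p_1+\ldots+p_n=p\\p_1,\ldots,p_n\geq1}}p!\prod_{r=1}^n\frac{e_{p_r}}{p_r!}
=(2d)^p(C|a_0|)^ne_p\sum_{\substack{p_1+\ldots+p_n=p\\p_1,\ldots,p_n\geq1}}\frac{\tilde A_{p_1}\cdots\tilde A_{p_n}}{\tilde A_p}.
\]
By $(M.4)$ the sequence $l\mapsto\tilde A_{l+1}$ is logarithmically convex, and it equals $1$ at $l=0$. Therefore $\tilde A_{i+1}\tilde A_{l+1}\leq\tilde A_{i+l+1}$, and so $\tilde A_n\tilde A_{p_1}\cdots\tilde A_{p_n}\leq\tilde A_p$. The sum has at most $2^p$ terms, whence
\[
|\Theta_{n,j,\alpha}|\leq(4d)^pe_p\,(C|a_0|)^n/\tilde A_n.
\]
Cauchy's inequalities give $|f^{(n)}(a_0)|/n!\leq(\delta|a_0|)^{-n}\Lambda_f$. Inserting both bounds into \eqref{jets}, we get
\[
|\partial^\alpha f_j^\#|\leq(4d)^pe_p\,\Lambda_f\sum_{n=1}^\infty\frac{(C/\delta)^n}{\tilde A_n}.
\]
The sequence $A_{n-1}/A_n$ is non-increasing and summable, so $\tilde A_{n-1}/\tilde A_n=nA_{n-1}/A_n\to0$. The series thus converges whatever $C$ is, and \eqref{fest} follows.
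\end{proof}

\subsubsection{The symbols $a_0^{\#z}$ and $a^{[z]}$: parts $(i)$--$(v)$}

We apply Lemma \ref{borel} to the family of all $f^\#$, with $\Lambda=\Lambda_f$, and fix the resulting $R$ for the rest of the article. Uniformly in $f$,
\begin{equation}\label{Rest}
\Big|\partial^\alpha\Big(R(f^\#)-\sum_{j<N}f_j^\#\Big)\Big|\lesssim e_{|\alpha|+2N}\,\Lambda_f,\qquad N\in\NN,\ \jb{w}\geq5Rm_N.
\end{equation}
For $k\in\ZZ_+$, let $\HH_k$ be the Banach space of holomorphic functions on $\Omega$ with finite norm
\[
\|f\|_k=\sup_{\zeta\in\Omega}|f(\zeta)|\,(|\zeta|+1/|\zeta|)^{-k}.
\]
On its unit ball, $\Lambda_f\leq2^k(|a_0|+1/|a_0|)^k\lesssim\omega$. Hence $R(f^\#)$ and $f^\#$ satisfy \eqref{symb} uniformly for $\|f\|_k\leq1$. In particular, the linear mappings $f\mapsto R(f^\#)$ and $f\mapsto f^\#$ are continuous from $\HH_k$ to $\GG$ and $\FS$, respectively.

Define
\[
a_0^{\#z}=(\zeta^z)^\#,\qquad z\in\CC_+.
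\]
Parts $(i)$, $(ii)$ and $(iv)$ are immediate from Proposition \ref{calc}. On the strip $0<\re z<k$ we have $\zeta^z\in\HH_k$, and $\|\zeta^z\log\zeta\|_k$ is locally bounded in $z$. So $z\mapsto\zeta^z$ is continuous with values in $\HH_k$, which proves $(iii)$.

For $\lambda>0$ let $f_\lambda(\zeta)=\zeta/(\zeta+\lambda)$. Euler's beta integral, continued analytically in $\zeta$, reads
\begin{equation}\label{euler}
\zeta^z=\gamma_k(z)\int_0^\infty\lambda^{z-1}f_\lambda(\zeta)^k\,d\lambda,\qquad\zeta\in\Omega,\ 0<\re z<k.
\end{equation}
We estimate the integrand by \eqref{sector} and apply \eqref{euler} again, to $|\zeta|$ and $\re z$. This gives $|\zeta^z|\leq\delta^{-k}\kappa(z)|\zeta|^{\re z}$, and consequently
\[
\Lambda_{\zeta^z}\leq(2/\delta)^k\kappa(z)|a_0|^{\re z}.
\]
Part $(v)$, with $B=5R$, now follows from \eqref{fest} and \eqref{Rest}. For fixed $z$, its last estimate with $N=1$ and $\alpha=0$ gives $|a^{[z]}-a_0^z|\leq C_z\jb{w}^{-2\rho}|a_0|^{\re z}$ on $Q_B^c$, while $|a_0^z|\geq e^{-\pi|\im z|}|a_0|^{\re z}$. Thus $|a^{[z]}|\geq c_z|a_0|^{\re z}$ outside a compact set, with $c_z>0$. Together with \eqref{a0} and the second estimate in $(v)$, this shows that $a^{[z]}$ is hypoelliptic.

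\subsubsection{The resolvent and the powers of $\overline A(\overline A+\lambda)^{-1}$}

For $f\in\bigcup_k\HH_k$ define
\[
\Psi(f)=\big(R(f^\#)\big)^w,\qquad K(f)=a^w\Psi(f)-\Psi(\zeta f),\qquad K'(f)=\Psi(f)a^w-\Psi(\zeta f).
\]
These operators are continuous on $\SSS^*$ and on $\SSS'^*$, they depend linearly on $f$, and $\Psi(1)=\Id$. By $(P2)$, the set $\{\Psi(f)\,|\,\|f\|_k\leq1\}$ is equicontinuous on $\SSS^*$.

\begin{lemma}\label{mult}
For each $k\in\ZZ_+$, the operators $K(f)$ and $K'(f)$ with $\|f\|_k\leq1$ form an equicontinuous subset of $\mathcal L(\SSS'^*,\SSS^*)$.
\end{lemma}

\begin{proof}
Let $b=R(f^\#)$ and $c=R((\zeta f)^\#)$, and note that $\|\zeta f\|_{k+1}\leq1$. By Proposition \ref{weyl}, $K(f)$ has the Weyl symbol $r=a\star b-c$. Take $B'\geq5R$ so large that $a=a_0$ near $\{\jb{w}\geq B'\}$. Since $a_0\#f^\#=(\zeta f)^\#$, near every point with $\jb{w}\geq B'm_N$ we have
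\[
r=\Big(a\star b-\sum_{l<N}(a\#b)_l\Big)+\sum_{l<N}\Big(a\#\Big(b-\sum_{j<N-l}f_j^\#\Big)\Big)_l-\Big(c-\sum_{j<N}(\zeta f)_j^\#\Big).
\]
Here the finite sums are sums of functions, and for $N=0$ the identity is trivially true everywhere. The first term is estimated by \eqref{rem} and the last by \eqref{Rest}. By \eqref{iter} and \eqref{Rest}, the derivative $\partial^\alpha$ of the $l$-th summand in the middle is $\lesssim2^{|\alpha|}(d^l/l!)\,e_{|\alpha|+2N}\,\omega^2$, and $\sum_ld^l/l!<\infty$. Altogether,
\[
|\partial^\alpha r|\lesssim\mu_\alpha(e_{2N}\,\omega+\varepsilon)\qquad\mbox{whenever }N\in\NN,\ B'm_N\leq\jb{w}.
\]
Minimising over $N$ and using Lemma \ref{trunc}, we obtain $|\partial^\alpha r|\lesssim\mu_\alpha\varepsilon$ on $\RR^{2d}$. So the symbols $r$ form a bounded subset of $\SSS^*(\RR^{2d})$, and $(P1)$ applies. For $K'(f)$, reverse the order of the factors and use $f^\#\#a_0=(\zeta f)^\#$.
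\end{proof}

For $\lambda>0$ put $E_\lambda=\lambda(\overline A+\lambda)^{-1}$ and $G_\lambda=\Id-E_\lambda=\overline A(\overline A+\lambda)^{-1}$. By $(II)$ these operators are uniformly bounded on $L^2$. Put also $g_{n,\lambda}(\zeta)=\zeta^{n-1}(\zeta+\lambda)^{-n}$. By \eqref{sector}, $|\zeta+\lambda|\geq\delta(1+\lambda)\min\{1,|\zeta|\}$, so
\begin{equation}\label{norms}
\|f_\lambda^k\|_k\leq\delta^{-k}(1+\lambda)^{-k},\qquad\|g_{n,\lambda}\|_k\leq\delta^{-n}(1+\lambda)^{-n},\quad1\leq n\leq k.
\end{equation}
Differentiation in $\lambda$ multiplies each of these functions by a factor of modulus at most $k/(\delta\lambda)$. Hence they depend continuously on $\lambda$ in $\HH_k$.

\begin{proposition}\label{res}
The operators $E_\lambda$, $\lambda>0$, are equicontinuous on $\SSS^*$, and each of them extends from $L^2$ to a continuous operator on $\SSS'^*$. For each $k\in\ZZ_+$,
\begin{equation}\label{Gk}
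G_\lambda^k=\Psi(f_\lambda^k)+S_\lambda\quad\mbox{on }\SSS^*,\qquad\mbox{where}\quad S_\lambda=\sum_{n=1}^kG_\lambda^{k-n}E_\lambda K(g_{n,\lambda}).
\end{equation}
The set $\{(1+\lambda)^kS_\lambda\,|\,\lambda>0\}$ is equicontinuous in $\mathcal L(\SSS'^*,\SSS^*)$, and $\lambda\mapsto S_\lambda u$ is continuous with values in $\SSS^*$ for each $u\in\SSS'^*$.
\end{proposition}

\begin{proof}
Since $a^w$ is continuous on $\SSS'^*$, the operator $\overline A$ is a restriction of it. Applying the identity $\Psi(g_{1,\lambda})(a^w+\lambda)=\Id+K'(g_{1,\lambda})$ to $E_\lambda v$, $v\in L^2$, we get
\[
E_\lambda=\Psi(\lambda g_{1,\lambda})-K'(g_{1,\lambda})E_\lambda\qquad\mbox{on }L^2.
\]
By \eqref{norms}, the first term is equicontinuous on $\SSS^*$. By $(II)$ and Lemma \ref{mult}, the second is equicontinuous from $L^2$ to $\SSS^*$. Hence the operators $E_\lambda$ are equicontinuous on $\SSS^*$, and so are the operators $(1+\lambda)G_\lambda=\Id-E_\lambda+a^wE_\lambda$.

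Next, apply $E_\lambda$ to both sides of $(a^w+\lambda)\Psi(g_{n,\lambda})=\Psi(f_\lambda^{n-1})+K(g_{n,\lambda})$ on $\SSS^*$. Since $\lambda g_{n,\lambda}=f_\lambda^{n-1}-f_\lambda^n$, the result can be written as
\[
G_\lambda\Psi(f_\lambda^{n-1})-\Psi(f_\lambda^n)=E_\lambda K(g_{n,\lambda})\qquad\mbox{on }\SSS^*.
\]
For $n=1$ this says that $G_\lambda$ agrees on $\SSS^*$, hence on $L^2$, with an operator that is continuous on $\SSS'^*$. This gives the extension of $E_\lambda$. Multiplying the identity by $G_\lambda^{k-n}$ and summing over $1\leq n\leq k$ gives \eqref{Gk}.

The equicontinuity of $(1+\lambda)^kS_\lambda$ follows from that of $(1+\lambda)G_\lambda$ and $E_\lambda$, from \eqref{norms} and from Lemma \ref{mult}. Finally, $\lambda\mapsto K(g_{n,\lambda})u$ is continuous in $\SSS^*$ by Lemma \ref{mult}. The equicontinuous family $E_\lambda$ is strongly continuous on $\SSS^*$ by the resolvent identity. Hence $\lambda\mapsto S_\lambda u$ is continuous.
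\end{proof}

\subsubsection{Part $(vi)$}

Let $k=[t]+1$ and $z\in\CC_{+,t}$. Define
\[
S^{[z]}u=\gamma_k(z)\int_0^\infty\lambda^{z-1}S_\lambda u\,d\lambda,\qquad u\in\SSS'^*.
\]
By Proposition \ref{res}, for each continuous seminorm $\mathfrak p$ on $\SSS^*$ there is a continuous seminorm $\mathfrak q$ on $\SSS'^*$ with $\mathfrak p(S_\lambda u)\leq(1+\lambda)^{-k}\mathfrak q(u)$. So the integral converges in the complete space $\SSS^*$, and \eqref{euler} with $\zeta=1$ gives
\[
\mathfrak p(S^{[z]}u)\leq\kappa(z)\,\mathfrak q(u).
\]
This is the asserted equicontinuity.

By \eqref{norms}, the integral \eqref{euler} converges absolutely in $\HH_k$. For $\varphi\in\SSS^*$ we apply to it the bounded linear mapping $f\mapsto\Psi(f)\varphi$ from $\HH_k$ to $L^2$. In view of \eqref{bal} and \eqref{Gk}, we obtain
\[
\overline A^z\varphi=T_z\varphi,\quad\varphi\in\SSS^*,\qquad\mbox{where}\quad T_z=\Psi(\zeta^z)+S^{[z]}=(a^{[z]})^w+S^{[z]}.
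\]

Let $n=[\re z]+1$. Each $E_\lambda^n$ maps $L^2$ onto $D(\overline A^n)$, which is a core for $\overline A^z$ by definition. The operator $\overline A^zE_1^n$ is closed and everywhere defined, hence bounded. So if $\varphi_i\in\SSS^*$ converge to $v$ in $L^2$, then $E_1^n\varphi_i\in\SSS^*$ converge to $E_1^nv$ in the graph norm of $\overline A^z$. Thus $\SSS^*$ is also a core. As $S^{[z]}$ is bounded on $L^2$,
\[
\overline A^z=\overline{T_z|_{\SSS^*}}=\overline{(a^{[z]})^w|_{\SSS^*}}+S^{[z]}.
\]
Since $T_z$ is continuous on $\SSS'^*$, it follows that $T_zv=\overline A^zv$ for $v\in D(\overline A^z)$. In particular, $(a^{[z]})^wv\in L^2$ for such $v$.

Conversely, let $v$ and $(a^{[z]})^wv$ belong to $L^2$, so that $T_zv\in L^2$. By \eqref{bal}, $T_z$ commutes with $E_\lambda$ on $\SSS^*$, and by density also on $\SSS'^*$. Moreover, $E_\lambda\to\Id$ strongly on $L^2$ as $\lambda\to\infty$, because the operators $E_\lambda$ are uniformly bounded and $G_\lambda\varphi\to0$ for $\varphi\in\SSS^*$. Therefore $E_\lambda^nv\to v$ and
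\[
\overline A^zE_\lambda^nv=T_zE_\lambda^nv=E_\lambda^nT_zv\to T_zv\qquad\mbox{in }L^2.
\]
As $\overline A^z$ is closed, $v\in D(\overline A^z)$. This identifies the domain.

Finally, $\|S_\lambda v\|_{L^2}=O((1+\lambda)^{-k})$ for $v\in L^2$. For $v\in D(\overline A^k)$ the same bound holds for $G_\lambda^kv$, which is bounded in $\lambda$ and equals $\lambda^{-k}E_\lambda^k\overline A^kv$. The integrals defining $S^{[z]}v$ and $\overline A^zv$ therefore converge in $L^2$ locally uniformly for $0<\re z<k$. So they are analytic in $z$, and so is $(a^{[z]})^wv=\overline A^zv-S^{[z]}v$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The series $a_0^{\#z}$ are the same as those constructed in \cite{PP}. Indeed, by Proposition \ref{calc}, $g_{1,\lambda}^\#$ is the inverse of $a_0+\lambda$ for the sharp product, so it is the formal parametrix that is obtained there by recursion. Applying $f\mapsto f^\#$ to \eqref{euler} then gives the integral that serves there as the definition.
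\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} E. Buzano and F. Nicola, \emph{Complex powers of hypoelliptic pseudodifferential operators}, J. Funct. Anal. 245 (2007), 353--378.

\bibitem{CPP} M. Cappiello, S. Pilipovi\'c and B. Prangoski, \emph{Parametrices and hypoellipticity for pseudodifferential operators on spaces of tempered ultradistributions}, J. Pseudo-Differ. Oper. Appl. 5 (2014), 491--506.

\bibitem{CT} M. Cappiello and J. Toft, \emph{Pseudo-differential operators in a Gelfand--Shilov setting}, Math. Nachr. 290 (2017), 738--755.

\bibitem{CKP} R. Carmichael, A. Kami\'nski and S. Pilipovi\'c, \emph{Boundary Values and Convolution in Ultradistribution Spaces}, World Scientific, 2007.

\bibitem{Charles} L. Charles, \emph{Berezin--Toeplitz operators, a semi-classical approach}, Comm. Math. Phys. 239 (2003), 1--28.

\bibitem{GS} A. Gracia-Saz, \emph{The symbol of a function of a pseudo-differential operator}, Ann. Inst. Fourier 55 (2005), 2257--2284.

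\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{Kom} H. Komatsu, \emph{Ultradistributions, I: Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo, Sect. IA Math. 20 (1973), 25--105.

\bibitem{KT} H. Kumano-go and C. Tsutsumi, \emph{Complex powers of hypoelliptic pseudo-differential operators with applications}, Osaka J. Math. 10 (1973), 147--174.

\bibitem{MS} C. Mart\'inez Carracedo and M. Sanz Alix, \emph{The Theory of Fractional Powers of Operators}, Elsevier, Amsterdam, 2001.

\bibitem{PP} S. Pilipovi\'c and B. Prangoski, \emph{Complex powers for a class of infinite order hypoelliptic operators}, Dissertationes Math. 529 (2018), 1--58; numbering as in arXiv:1609.03728.

\bibitem{PPV} S. Pilipovi\'c, B. Prangoski and J. Vindas, \emph{Spectral asymptotics for infinite order pseudo-differential operators}, Bull. Math. Sci. 8 (2018), 81--120.

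\bibitem{PPV1} S. Pilipovi\'c, B. Prangoski and J. Vindas, \emph{Infinite order $\Psi$DOs: composition with entire functions, new Shubin--Sobolev spaces, and index theorem}, arXiv:1711.05628.

\bibitem{Pr} B. Prangoski, \emph{Pseudodifferential operators of infinite order in spaces of tempered ultradistributions}, J. Pseudo-Differ. Oper. Appl. 4 (2013), 495--549.

\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967, 288--307.

\bibitem{Sj} J. Sj\"ostrand, \emph{An algebra of pseudodifferential operators}, Math. Res. Lett. 1 (1994), 185--192.

\end{thebibliography}
\end{document}
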